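\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand\loc{\mathrm{loc}}
\newcommand\A{\mathcal A}
\newcommand\C{\mathcal C}
\newcommand\M{\mathcal M}
\newcommand\Nt{\mathcal N}
\newcommand\R{\mathcal R}
\newcommand\Sp{\mathcal S}
\newcommand\F{\mathsf F}
\newcommand\tr{\mathrm{tr}}
\newcommand\win{\mathrm{win}}
\newcommand\past[1]{{\downarrow}#1}
\newcommand\start{{\vdash}}
\newcommand\hub{\mathsf{hub}}
\newcommand\lead{\mathsf{lead}}
\newcommand\probe{\mathsf{probe}}
\newcommand\fail{\mathsf{fail}}
\newcommand\rest{\mathsf{rest}}

\begin{document}

\title{Synthesising Distributed Controllers for Connectedly Communicating Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Controllers for Connectedly Communicating Processes}
\institute{}
\maketitle

\begin{abstract}
The control problem for asynchronous automata asks for local controllers that use only their causal past and keep a distributed plant within a regular specification. It is undecidable in general. Madhusudan, Thiagarajan and Yang showed in 2005 that it is decidable, on every architecture, for connectedly communicating processes: two processes that stay out of contact for too long never interact again. Their proof goes through monadic second-order logic and leaves the complexity undetermined. We show that the problem is 3EXPTIME-complete. It is 2EXPTIME-complete if the bound on the loss of contact is given in unary, or if the number of processes is fixed and at least seven. In the worst case, the smallest controllers have triply and doubly exponentially many local states, respectively. The upper bounds adapt a technique of B\'erard, Monmege, Srivathsan and Sur, who cut the Foata normal form of a view into a commonly known prefix and a bounded suffix. The lower bounds hold already for fair plants and a fixed specification.
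\end{abstract}

\section{Introduction}

Asynchronous automata (AA) describe finite-state processes that run at their own pace and synchronise on shared actions~\cite{Zie87}. In the \emph{control problem}, we are given such an automaton, the \emph{plant}, in which some actions can be disabled. We look for a strategy that disables actions so that the plant meets a specification. The strategy has to be distributed: the decision about an action may depend only on its causal past.

As an example, take two processes $p_1,p_2$ that work in rounds. Each $p_i$ receives a bit $x_i$ from the environment and chooses a bit $y_i$. The two then synchronise, and a new round begins. Suppose that they must never stop, and that $y_1\oplus y_2=x_1\wedge x_2$ must hold in every round. A central controller achieves this by waiting for both inputs. A distributed one cannot. The earlier rounds are known to both processes, but each is ignorant of the other's current input.

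Gimbert proved that the control problem is undecidable, already with six processes~\cite{Gim22}. Most decidable cases restrict the architecture. They include series-parallel alphabets~\cite{GLZ04} and acyclic architectures~\cite{GGMW13,MW14}, recently extended to tree-like ones~\cite{LMP26}. For acyclic architectures the complexity is known and is not elementary~\cite{GGMW13}. Exact bounds are also known for games with a central decision maker~\cite{AJ25}.

Madhusudan, Thiagarajan and Yang~\cite{MTY05} instead restrict the behaviour of the plant. It is \emph{$k$-communicating} if, once a process has made $k$ moves during which another has made none, the two never interact again, even indirectly. It is \emph{connectedly communicating} if this holds for some $k$. They show that the unfolding of such a plant has a decidable monadic second-order theory, and deduce that control is decidable for regular trace-closed specifications. Gimbert~\cite{Gim17} gave a second proof, for termination objectives, within a larger class that contains the acyclic architectures and hence has no elementary procedure. Hannibal and Olderog~\cite{HO22} solve a related class of safety Petri games, whose players keep hearing from each other, by reduction to a finite two-player game. To our knowledge, the complexity of controlling connectedly communicating processes has not been determined.

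In this article we determine it, together with the worst-case number of local states of a smallest controller.
\begin{center}
\begin{tabular}{l@{\quad}l@{\quad}l}
\hline
Connectedly communicating plants & Control problem & Local states\\
\hline
no further restriction & 3EXPTIME-complete & triply exponential\\
bound $k$ given in unary & 2EXPTIME-complete & doubly exponential\\
fixed number $\geq 7$ of processes & 2EXPTIME-complete & doubly exponential\\
\hline
\end{tabular}
\end{center}

The upper bounds start from an idea of B\'erard, Monmege, Srivathsan and Sur~\cite{BMSS}. They translate a word automaton into an AA when the specification is \emph{fair}, meaning that no process stays idle for long. In a fair trace, the Foata normal forms of all views agree except in a bounded suffix. A process can thus replace the common prefix by a state, keep the suffix, and align it with other suffixes by a modulo counter. Their paper does not treat control.

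In our setting there need not be a prefix common to all processes, since they may part for good. We show in Section~\ref{sec:ccp} that the prefixes still grow monotonically along causality. In Section~\ref{sec:upper} we use them as the nodes of a tree, and store each decision of a strategy at its prefix, indexed by its suffix. A play then occupies at most one branch per process, and a tree automaton can follow it. That the unfolding is tree-like goes back to~\cite{MTY05}. Deciding by tables attached to common knowledge is familiar from decentralised control~\cite{NMT13}.

Section~\ref{sec:lower} shows that these tables are as costly as they look: a fair plant can force its controller to keep the whole tape of an alternating machine in them. We borrow two devices. Checking a table by questioning two players who cannot communicate goes back to Peterson and Reif~\cite{PR79}. Using two groups of three processes, whose members can be caught one step apart and compared across the groups, comes from~\cite{Gim22}.

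The constructions are given in the main text, and their proofs in the appendices.

\section{Preliminaries}\label{sec:prelim}

A \emph{distributed alphabet} over a finite set $P$ of processes is a finite set $\Sigma$ of actions with a map $\loc\colon\Sigma\to 2^P\setminus\{\emptyset\}$. For a word or a set of actions, $\loc$ denotes the union. Two actions are \emph{independent} if they share no process.

\paragraph*{Traces.}
A finite or infinite word defines a labelled partial order, its \emph{trace}. The \emph{events} are the positions of the word. The order is generated by the pairs $i<j$ whose letters share a process. Traces are taken up to isomorphism, and the word is a \emph{linearisation} of its trace. A \emph{$p$-event} is one in which $p$ takes part; the $p$-events are totally ordered. An \emph{ideal} is a downward-closed set of events, and $\past e=\{f\mid f\le e\}$ is the \emph{past} of $e$. If the processes of $\loc(a)$ have finitely many events in $t$, then $ta$ is the trace obtained by adding an $a$-labelled event above all these events.

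\paragraph*{Foata normal form.}
The \emph{depth} $d(e)\geq1$ of an event is the number of events in a longest chain ending in $e$. A \emph{step} is a set of pairwise independent actions, which we read as a word in some fixed order when needed. The labels of the events of depth $i$ in $t$ form a step $\F(t)_i$. The sequence $\F(t)_1\F(t)_2\cdots$ is the \emph{Foata normal form} (FNF) of $t$, and it determines $t$~\cite{CF69}. Since $d(e)$ depends only on $\past e$, the FNF of a union of ideals is the stepwise union of their FNFs, as in~\cite{BMSS}.

\paragraph*{Plants and strategies.}
An AA has a finite set $Q_p$ of local states for each process, an initial global state $s^0\in\prod_pQ_p$, and for each action $a$ a partial function $\delta_a$ on $\prod_{p\in\loc(a)}Q_p$, given as a list of transitions. An action changes only the states of its participants. A \emph{play} is a finite or infinite trace on whose linearisations the run is defined. A trace is a play if and only if the past of each of its events is.

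A \emph{plant} is an AA whose actions are split into \emph{controllable} and \emph{uncontrollable} ones. A \emph{strategy} $\sigma$ is a set of plays of the form $\past e$ that contains all those in which $e$ is uncontrollable. It \emph{allows} $e$ if $\past e\in\sigma$. A \emph{$\sigma$-play} is a play all of whose events are allowed. It is \emph{maximal} if there is no action $a$ such that appending $a$ gives a $\sigma$-play. Every finite $\sigma$-play extends to a maximal one, by scheduling the actions in round-robin order. An AA \emph{implements} $\sigma$ if its plays are exactly the $\sigma$-plays.

\paragraph*{The control problem.}
A \emph{specification} is a nondeterministic word automaton $\Sp$ with $|\Sp|$ states, having final states for finite words and B\"uchi states for infinite ones. Its language is assumed to be trace-closed: it contains all linearisations of a trace or none. A play is \emph{forbidden} if its linearisations are accepted. A strategy $\sigma$ is \emph{winning} if no maximal $\sigma$-play is forbidden. The control problem asks whether a given plant has a winning strategy for a given specification.

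A variant, used in~\cite{MTY05}, asks instead that every finite $\sigma$-play can be extended and that no infinite $\sigma$-play, maximal or not, is forbidden. We call it the \emph{non-blocking variant}. All our bounds hold for both.

\section{Connectedly communicating plants}\label{sec:ccp}

Processes $p$ and $q$ are \emph{separated} in a finite trace $w$ if $w=w_1w_2$ with $\loc(w_1)\cap\loc(w_2)=\emptyset$, $q\notin\loc(w_1)$ and $p\notin\loc(w_2)$.

\begin{definition}[\cite{MTY05}]
A plant is \emph{$k$-communicating} if, for every finite play $uvw$ and all processes $p,q$ such that $v$ has at least $k$ $p$-events and no $q$-event, $p$ and $q$ are separated in $w$. It is \emph{connectedly communicating} if it is $k$-communicating for some $k\geq1$.
\end{definition}

Following~\cite{BMSS}, a plant is \emph{$k$-fair} if every factor of length $k$ of a linearisation of a play involves all processes. It is \emph{fair} if it is $k$-fair for some $k$. A $k$-fair plant is $k$-communicating, because the premise above never holds.

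\begin{example}\label{ex:part}
Let $a$ be local to $p_1$, let $b$ be local to $p_2$, and let $c,c'$ be shared. The plant repeats $abc$. At some point it may play $abc'$ instead, after which $p_1$ loops on $a$ and $p_2$ loops on $b$. This plant is $2$-communicating, and it is not fair.
\end{example}

The parameter is bounded by the usual pumping argument.

\begin{lemma}\label{lem:pump}
A connectedly communicating plant with $N$ global states is $N$-communicating.
\end{lemma}

From now until the end of Section~\ref{sec:upper}, we fix a $k$-communicating plant $\A$ and let $K=k|P|+1$. We add to each play a dummy event $\start$ of depth $0$, which lies below all events and involves all processes. The next lemma says that old events cannot be learnt late.

\begin{lemma}\label{lem:lag}
The following hold in every play.
\begin{enumerate}
\item If $e$ and $f$ have a common upper bound and $d(f)\le d(e)-K$, then $f\le e$.
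\item The depths of two consecutive events of a process differ by at most $K$.
\end{enumerate}
\end{lemma}

Let $\Gamma$ consist of all steps, including the empty one, together with $\{\start\}$. For an event $e$, we pad the FNF of its past and cut it in two:
\[
\Phi(e)=\emptyset^{K-1}\{\start\}\,\F(\past e)_1\cdots\F(\past e)_{d(e)}=\tr(e)\,\win(e),
\qquad |\win(e)|=K.
\]
We call $\tr(e)\in\Gamma^{d(e)}$ the \emph{trail} of $e$, and $\win(e)$ its \emph{window}. The trail lists the events of $\past e$ of depth at most $d(e)-K$.

\begin{corollary}\label{cor:trail}
If $e\le f$ in a play, then $\tr(e)$ is a prefix of $\tr(f)$. Every prefix of $\tr(f)$ is the trail of an event of $\past f$.
\end{corollary}

Hence each process moves along one branch of the tree $\Gamma^*$, and processes that synchronise are on the same branch.

\begin{example}
In Example~\ref{ex:part} we have $K=5$. Consider the play that starts with $abc'$ and continues with infinitely many $a$ and $b$. The trails of $p_1$ follow the branch $\emptyset^4\{\start\}\{a,b\}\{c'\}\{a\}^\omega$, and those of $p_2$ follow $\emptyset^4\{\start\}\{a,b\}\{c'\}\{b\}^\omega$. The first $a$ does not know about the concurrent $b$, but this affects only its window.
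\end{example}

\section{Synthesis from trails and windows}\label{sec:upper}

Our first result is the following.

\begin{theorem}\label{thm:upper}
Let $\A$ be a $k$-communicating plant and $\Sp$ a specification. Put
\[B=k\,|P|\,|\Sigma|+\textstyle\sum_p|Q_p|+|\Sp|^2.\]
One can decide in time $2^{2^{O(B)}}$ whether a winning strategy exists. If so, one can compute in the same time an AA that implements a winning strategy and has $2^{2^{O(B)}}$ local states per process.
\end{theorem}

By Lemma~\ref{lem:pump}, we can take $B$ exponential in the size of the input, and polynomial if $|P|$ is fixed. It is also polynomial if $k$ is given in unary. This yields all the upper bounds announced in the introduction. The construction has three steps, which are proved correct in Appendix~\ref{app:upper}.

\smallskip\noindent\textbf{Step 1.}
We write strategies as trees. For an event $e\neq\start$, split $\Phi(e)=\nu\theta$ with $|\theta|=K+1$. We call $\nu$ the \emph{node} of $e$ and $\theta$ its \emph{address}. Thus $\tr(e)$ is $\nu$ followed by the first step of $\theta$. A \emph{table} is a subset of $\Gamma^{K+1}$.

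A tree $\tau$ that assigns a table to each $\nu\in\Gamma^*$ defines a strategy $\sigma_\tau$. It allows a controllable event with node $\nu$ and address $\theta$ if and only if $\theta\in\tau(\nu)$. The pair $(\nu,\theta)$ determines $\past e$, so every strategy is of this form.

\smallskip\noindent\textbf{Step 2.}
We build a nondeterministic B\"uchi tree automaton $\Nt$ that accepts the losing strategies. It guesses a play step by step, and splits into several copies when trails diverge.

The copies have to check one global specification. For this we use B\"uchi's transition profiles~\cite{Tho97}. For a non-empty word $w$, let $h(w)$ record, for each pair of states of $\Sp$, whether $w$ leads from the first to the second, and whether it can do so through a B\"uchi state. Let $h(\varepsilon)=1$ be a fresh identity. Then $h$ is a morphism onto a monoid $H$ with at most $3^{|\Sp|^2}+1$ elements.

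A trace has \emph{type} $(\mu,\eta)\in H^2$ if it has a linearisation $xy_1y_2\cdots$ with $h(x)=\mu$ and $h(y_i)=\eta$ for all $i$. When $\eta=1$ this is the finite word $x$. Whether $\Sp$ accepts such a word depends only on $(\mu,\eta)$, and is read off the two profiles. If it does, we call the pair \emph{forbidding}.

A state of $\Nt$ is a tuple $(s,W,X,Z,\mu,\eta)$ with the following meaning.
\begin{itemize}
\item $s$ is the global state of $\A$ after the steps guessed on the current branch, and $W=W_1\cdots W_K\in\Gamma^K$ lists the last $K$ of these steps.
\item $X\subseteq P$ holds the processes that will move again in the current subtree.
\item $Z\subseteq P$ holds the processes that have made their last move on this branch.
\item $(\mu,\eta)$ is a type promised for the part of the play that the subtree will guess.
\end{itemize}
The initial states are $(s^0,\emptyset^{K-1}\{\start\},X,P\setminus X,\mu,\eta)$, for any $X\subseteq P$ and any forbidding $(\mu,\eta)$. A state is accepting if $\mu=1$.

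An action $a$ is a \emph{candidate} if $\delta_a$ is defined on $s$ and $a$ shares a process with a letter of $W_K$. In that case, let $W'_i$ be the set of letters of $W_i$ that lie below the final $a$ in the trace $W_1\cdots W_Ka$. Put $\theta(W,a)=W'_1\cdots W'_K\{a\}$, and call $W'_1$ the \emph{direction} of $a$. A candidate is \emph{permitted} at a node if it is uncontrollable or $\theta(W,a)$ belongs to the table of that node.

A transition chooses a possibly empty set $G\subseteq\Gamma$. For each $\gamma\in G$, it chooses a non-empty step $S_\gamma$, sets $X_\gamma,Y_\gamma\subseteq P$ and elements $\mu_\gamma,\eta_\gamma\in H$. These must satisfy the following rules.
\begin{description}
\item[(T1)] Each $a\in S_\gamma$ is a permitted candidate with direction $\gamma$.
\item[(T2)] All the sets $X_\gamma$ and $Y_\gamma$ are pairwise disjoint, their union is $X$, and $Y_\gamma\subseteq\loc(S_\gamma)\subseteq X_\gamma\cup Y_\gamma$.
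\item[(T3)] Each process of $X$ takes part in some letter of $W$.
\item[(T4)] No candidate $a$ with $\loc(a)\subseteq Z$ is permitted.
\item[(T5)] $\eta=\prod_\gamma\eta_\gamma$ and $\mu^+=\prod_\gamma h(S_\gamma)\mu_\gamma$. Here the products follow a fixed order on $\Gamma$, and $\mu^+=\mu$ if $\mu\neq1$, while $\mu^+=\eta$ if $\mu=1$.
\end{description}
To each child $\gamma\in G$ the transition sends the state
\[(s_\gamma,\;W_2\cdots W_KS_\gamma,\;X_\gamma,\;Z\cup Y_\gamma,\;\mu_\gamma,\;\eta_\gamma),\]
where $s_\gamma$ is reached from $s$ by $S_\gamma$. The other children are not visited. A run is accepting if each infinite path of visited nodes meets infinitely many accepting states.

\begin{proposition}\label{prop:tree}
$\Nt$ accepts $\tau$ if and only if some maximal $\sigma_\tau$-play is forbidden.
\end{proposition}

\noindent\textbf{Step 3.}
The automaton $\Nt$ has $2^{O(B)}$ states. By standard methods we decide in time $2^{2^{O(B)}}$ whether it rejects some tree. If so, we obtain a Moore machine $\M$ that reads a node $\nu$ and outputs the table $\tau(\nu)$ of such a tree.

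It remains to distribute $\M$. Here the scheme of~\cite{BMSS} applies. A process whose last event is $g$ stores its plant state and the triple
\[\bigl(\text{state of $\M$ after }\tr(g),\quad d(g)\bmod 2K,\quad \win(g)\bigr).\]
On an action, the participants align their windows using the counters, take the stepwise union and append the action. This gives the address of the new event, which they look up in the table output by $\M$. They then cut off the first step and feed it to $\M$.

\section{Matching lower bounds}\label{sec:lower}

Let $\Sp_0$ be the specification that forbids the finite plays and the plays containing an action $\fail$. Each process has its own local copy of this action.

\begin{theorem}\label{thm:lower}
The control problem for $\Sp_0$ is 3EXPTIME-hard on fair plants. It is 2EXPTIME-hard on $k$-fair plants with seven processes and $k$ in unary. In both cases all uncontrollable actions are local.
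\end{theorem}

Adding processes without actions keeps a plant $k$-communicating, so the second bound holds for every fixed number of at least seven processes.

\paragraph*{Cellular games.}
A \emph{cellular game} consists of a finite alphabet $C$, two symbols $c_0,\square\in C$, a set $R\subseteq C$, four maps $\Delta_{\alpha\beta}\colon C^3\to C$ for $\alpha,\beta\in\{0,1\}$, and an integer $\ell\geq2$. The cells are the integers modulo $2^\ell$. Initially cell $0$ holds $c_0$ and the others hold $\square$. In each round the system picks $\alpha$, and then the environment picks $\beta$. Every cell $x$ is then replaced by $\Delta_{\alpha\beta}$ applied to the contents of $x-1,x,x+1$. The system wins if no cell ever holds a symbol of $R$.

An alternating Turing machine that halts within space $2^\ell$ is such a game. Its input is stored in the finite control, $\alpha$ and $\beta$ resolve the existential and universal steps, and $R$ marks the rejecting state. Alternating space $f$ equals deterministic time $2^{O(f)}$ for $f(n)\geq\log n$~\cite{CKS81}. So deciding the winner is 2EXPTIME-hard for $\ell$ in unary, and 3EXPTIME-hard for $\ell=2^\lambda$ with $\lambda$ in unary.

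\paragraph*{Records.}
Write $\alpha_j\beta_j$ for the move of round $j\geq1$. A \emph{record of stage $j$} is a word $y_0y_1\cdots y_{\ell+1}$ made of three parts.
\begin{itemize}
\item The \emph{header} $y_0$ is $(j\bmod3,\alpha_j\beta_j)$, or $(0,\mathsf{start})$ if $j=0$.
\item The bits $y_1\cdots y_\ell$ name a cell $x$, least significant bit first.
\item The \emph{answer} $y_{\ell+1}$ is a triple $z=(z_{-1},z_0,z_1)\in C^3$. It is \emph{true} if it gives the contents of $x-1,x,x+1$ after $j$ rounds.
\end{itemize}
Two records of stages $j$ and $j+1$, with cells $x,x'$ and answers $z,z'$, are \emph{consistent} if the following hold.
\begin{description}
\item[(R1)] $z_0\notin R$.
\item[(R2)] If $j=0$, then $z$ is true.
\item[(R3)] If $x=x'+i$ with $i\in\{-1,0,1\}$, then $z'_i=\Delta_{\alpha_{j+1}\beta_{j+1}}(z)$.
\end{description}
A complete deterministic automaton $\R$ can check this while reading the two records in parallel, given in either order. The headers tell it which record is earlier. About the cells, it only needs the values of $x$ and $x-x'$ when these lie in $\{-1,0,1\}$, and this takes constantly many states.

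The plant cannot run $\R$ itself. A process that read both records as they were produced would pass each to the author of the other. Instead, we make the controller announce the states of $\R$, and check the announcements two at a time.

\begin{figure}[t]
\centering
\begin{tikzpicture}[every node/.style={draw,rounded corners,inner sep=3pt,font=\small}]
\node (h) at (0,1.6) {$\hub$};
\node (l0) at (-4,0) {$\lead_0$};
\node (l1) at (4,0) {$\lead_1$};
\node (a0) at (-1.5,0.5) {$\probe_{0,0}$};
\node (a1) at (-1.5,-0.5) {$\probe_{0,1}$};
\node (b0) at (1.5,0.5) {$\probe_{1,0}$};
\node (b1) at (1.5,-0.5) {$\probe_{1,1}$};
\draw (h) to[bend right=15] (l0) (h) to[bend left=15] (l1);
\draw (l0)--(a0) (l0)--(a1) (l1)--(b0) (l1)--(b1);
\draw[dashed] (a0)--(b0) (a1)--(b1) (a0)--(a1);
\end{tikzpicture}
\caption{The seven main processes. The dashed meetings occur only in a check.}
\label{fig:arch}
\end{figure}

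\paragraph*{The plant.}
The seven \emph{main} processes are shown in Figure~\ref{fig:arch}. A choice by the environment is a set of local uncontrollable actions, and a choice by the controller is a set of local controllable actions. A \emph{meeting} is a controllable action shared by two processes. A process that waits for a meeting waits for one specific partner.

The $\hub$ runs through the stages $j=0,1,2,\ldots$, counted modulo $6$. If $j\geq1$, the controller chooses $\alpha_j$ and then the environment chooses $\beta_j$. The hub then meets $\lead_{j\bmod2}$ and hands it the header of stage $j$.

When $\lead_i$ has received a header, the environment chooses \emph{skip} or \emph{query}. On skip, the leader meets its two probes in turn, passing no data, and waits for the hub again. On query, it produces a record with that header and halts. The bits are chosen by the environment and the answer by the controller. Each letter $y_n$ is handed to $\probe_{i,n\bmod2}$, with the \emph{index} $n\bmod3$, before the next letter is chosen.

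When $\probe_{i,b}$ has received a letter, the environment chooses \emph{stay} or \emph{leave}. On stay, the probe waits for its leader again. On leave, it waits for $\probe_{1-i,b}$. At this meeting, $\probe_{0,b}$ copies the letter and index of $\probe_{1,b}$, which halts. The controller then chooses at $\probe_{0,b}$ a \emph{claim}, which is a state of $\R$ or $\bot$. Two tests follow.
\begin{description}
\item[(First)] If both letters are headers, the claim must be the state reached by $\R$ on this pair from its initial state.
\item[(Last)] If both letters are answers, the claim must not be a rejecting state.
\end{description}
Finally, $\probe_{0,0}$ and $\probe_{0,1}$ meet, perform one more test, and halt.
\begin{description}
\item[(Next)] Suppose that both indices of one probe exceed by one, modulo $3$, the corresponding indices of the other, and that the other's claim is a state $q$. Then the first probe's claim must be the state reached from $q$ on its own pair of letters.
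\end{description}
When a test fails, a process that made it performs the uncontrollable action $\fail$ and halts.

A leader has to count to $\ell$. For $\ell$ in unary it does so in its local states. For $\ell=2^\lambda$ it has $\lambda$ private \emph{helpers}, each storing one bit of a counter. It meets them all in turn at each increment, and also after each skip. Helpers make no choices and are always ready to meet their leader.

Lastly, we remove the deadlocks. Whether one of the actions above is enabled depends only on the states of the main processes. Whenever none is, these seven can perform a joint controllable action $\rest$. From then on the plant repeats a fixed round: each leader meets its helpers, if any, and $\rest$ is performed again.

\begin{lemma}\label{lem:fair}
The plant can be built in polynomial time. It is $O(\ell)$-fair in the unary version and $O(\lambda\ell)$-fair in the version with helpers.
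\end{lemma}

The reduction works because a process notices a departure only two turns after it has happened.

\begin{lemma}\label{lem:views}
The following hold in every play.
\begin{enumerate}
\item The past of the meeting that hands over the header of stage $j$ contains, and is determined by, the first $j$ moves. If both leaders are queried, their stages are consecutive.
\item The past of the meeting that hands over the letter $y_n$ of a record of stage $j$ contains, and is determined by, the first $j$ moves and $y_0\cdots y_n$. If both probes of a leader leave, they hold consecutive letters.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:red}
The plant has a winning strategy for $\Sp_0$ if and only if the system wins the cellular game.
\end{proposition}

Theorem~\ref{thm:lower} follows from Lemma~\ref{lem:fair} and Proposition~\ref{prop:red}. The proof of the proposition shows that a winning controller has to know the whole tape, which also bounds its size from below.

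\begin{theorem}\label{thm:size}
For each $\ell\geq2$ there is a fair plant with seven processes and size polynomial in $\ell$ that has a winning strategy for $\Sp_0$, and in which every AA implementing a winning strategy has a process with at least $2^{2^\ell/7}$ states. For each $\lambda\geq1$ the same holds with $2\lambda+7$ processes, size polynomial in $\lambda$, and at least $2^{2^{2^\lambda}/(2\lambda+7)}$ states.
\end{theorem}

\section{Conclusion}

We have determined the complexity of controlling connectedly communicating processes, and the size of their controllers. Cutting the Foata normal form into a known prefix and a bounded suffix gives an optimal procedure, up to the polynomial in the top exponent. Since the lower bounds use fair plants, allowing processes to part for good does not raise the complexity class. For two to six processes we have only the doubly exponential upper bound, and we do not know the least number of processes for which it is tight.

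\appendix

\section{Proofs for Section~\ref{sec:ccp}}

\begin{proof}[of Lemma~\ref{lem:pump}]
Suppose that a play $uvw$ and processes $p,q$ violate the definition for $k=N$. Along a linearisation of $v$, consider the global state at the start and after each of the first $N$ $p$-events. Two of these states coincide. Repeating the factor between them gives plays $uv'w$ in which $v'$ has arbitrarily many $p$-events and no $q$-event. So the plant is not $k$-communicating for any $k$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:lag}]
We first prove a claim.
\begin{quote}
$(\ast)$ Let $e,f\le e'$ with $f\not\le e$, and let $f$ be a $q$-event. Then $\past e$ contains a $q$-event, possibly $\start$, of depth greater than $d(e)-K$.
\end{quote}
If $d(e)<K$, take $\start$. Otherwise, suppose that the claim fails. Take a chain of $K$ events ending in $e$, with depths $d(e)-K+1,\ldots,d(e)$. As $K>k|P|$, some process $p$ takes part in $k+1$ of them, say $g_1<\cdots<g_{k+1}$.

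Let $u$ consist of the events of $\past e$ of depth at most $d(e)-K$. Let $v=\past{g_k}\setminus u$ and $w=\past{e'}\setminus(u\cup v)$. Both $u$ and $u\cup v$ are ideals, so $\past{e'}=uvw$. The trace $v$ contains $g_1,\ldots,g_k$, and by assumption no $q$-event. Hence $p$ and $q$ are separated in $w$.

Now $w$ contains the $p$-event $g_{k+1}$ and the $q$-event $f$. A separation therefore splits $w$ into two non-empty independent parts. This is impossible, because $w$ has a greatest event $e'$. The claim follows.

For item 1, suppose that $f\not\le e$, and let $q$ take part in $f$. By $(\ast)$ there is a $q$-event $g\le e$ with $d(g)>d(e)-K$. The events $f$ and $g$ are comparable and $f\not\le g$. So $d(f)>d(g)>d(e)-K$, a contradiction.

For item 2, let $g<f$ be consecutive $q$-events. Choose $e<f$ with $d(e)=d(f)-1$, and apply $(\ast)$ with $e'=f$. We get a $q$-event $g'\le e$ with $d(g')\geq d(f)-K$. Since $g'\le g$, we have $d(g)\geq d(f)-K$. \qed
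\end{proof}

\begin{proof}[of Corollary~\ref{cor:trail}]
If $e\le f$, then by Lemma~\ref{lem:lag}(1) the ideals $\past e$ and $\past f$ have the same events of depth at most $d(e)-K$. This is the first statement. The second follows, since $\past f$ contains an event of each depth $0,\ldots,d(f)$. \qed
\end{proof}

\section{Full proof of Theorem~\ref{thm:upper}}\label{app:upper}

Fix a tree $\tau$ and write $\sigma=\sigma_\tau$. A \emph{frame} is a run of $\Nt$ on $\tau$ with the components $\mu,\eta$ and rule (T5) left out.

\subsection{Frames describe the maximal plays}

Given a frame, let $D$ be its set of visited nodes. For $\nu\in D$, let $S(\nu)$ be the last step of $W$ at $\nu$. Let $t_\nu$ be the product of the steps $S(\nu')$ over the non-empty prefixes $\nu'$ of $\nu$, in order.

By (T2), steps at incomparable nodes involve disjoint sets of processes. In particular, $D$ has at most $|P|$ maximal paths. Concatenating the steps of the non-root nodes, level by level, gives a trace $t$ in which each $t_\nu$ is an ideal. We call it \emph{the trace of the frame}.

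\begin{lemma}\label{lem:frames}
The traces of frames are exactly the maximal $\sigma$-plays.
\end{lemma}

\begin{proof}
Say that a node $\nu$ with state $(s,W,X,Z)$ is \emph{sound} if:
\begin{itemize}
\item $t_\nu$ is a $\sigma$-play leading to $s$, and its FNF is the sequence of its defining steps;
\item $W$ consists of the last $K$ steps of this FNF, padded as in $\Phi$;
\item the events of $S(\nu)$ have trail $\nu$.
\end{itemize}

Let $\nu$ be sound, let $a$ be a candidate at $\nu$, and let $e$ be the new event of the play $t_\nu a$. It lies above an event of $S(\nu)$, which is $\start$ at the root. So $d(e)=|\nu|+1$, and the node of $e$ is $\nu$ by Corollary~\ref{cor:trail}. Depth increases along chains, so a chain from an event of $W$ to $e$ uses only events of $W$ and $e$. Hence the address of $e$ is $\theta(W,a)$. We conclude:
\begin{quote}
$(\dagger)$ At a sound node $\nu$, a candidate $a$ is permitted if and only if $\sigma$ allows the new event of $t_\nu a$. If $a$ has direction $\gamma$, this event has trail $\nu\gamma$.
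\end{quote}

\emph{From frames to plays.} The root is sound. By (T1) and $(\dagger)$, so is every visited child of a sound node, since the actions of a step do not affect each other's past. The past of each event of $t$ lies in some $t_\nu$. Thus $t$ is a $\sigma$-play.

Next, a process $r$ that belongs to $X$ at a node occurs in the step of a strict descendant. Otherwise (T2) would pass $r$ down in $X$ forever without a move. After $K$ levels it would be absent from $W$, against (T3).

Suppose now that $ta$ is a $\sigma$-play, with new event $f$. For $r\in\loc(a)$, let $g_r$ be the last $r$-event of $t$, possibly $\start$. By soundness it belongs to $S(\nu_r)$, where $\nu_r=\tr(g_r)$. By the previous paragraph, $r$ is not in $X$ at $\nu_r$. So it is in $Z$ there, by (T2) or by the form of the initial states.

All the $\nu_r$ are prefixes of $\tr(f)$. Let $\nu$ be the longest. Then $t_\nu$ contains every $g_r$, and $\loc(a)\subseteq Z$ at $\nu$. So $a$ is a candidate at $\nu$, and the new event of $t_\nu a$ has the same past as $f$. By $(\dagger)$, $a$ is permitted, against (T4). Thus $t$ is maximal.

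\emph{From plays to frames.} Let $t$ be a maximal $\sigma$-play. Let $D$ be the set of trails of its events, including $\start$. By Corollary~\ref{cor:trail}, $D$ is prefix-closed, and the events whose trail is a prefix of $\nu\in D$ form an ideal $t_\nu$. Let $S(\nu)$ be the step formed by the events with trail $\nu$, and take $s$ and $W$ from $t_\nu$. Then $\nu$ is sound.

Let $X$ consist of the processes having an event whose trail strictly extends $\nu$. Let $Z$ consist of those whose events all lie in $t_\nu$. At the root this gives an initial state. We check the rules for $G=\{\gamma\mid\nu\gamma\in D\}$ and $S_\gamma=S(\nu\gamma)$.

(T1) Let $e$ have label $a$ and trail $\nu\gamma$. Its strict past lies in $t_\nu$, and it shares a process with an event of depth $|\nu|$ in this past. It lies above every event of $t_\nu$ with which it shares a process, as these have smaller depth. So $a$ is a candidate, $e$ is the new event of $t_\nu a$, and $(\dagger)$ applies.

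(T2) The trails of the events of one process are pairwise comparable. So for each $r\in X$ there is exactly one $\gamma$ such that some trail of $r$ starts with $\nu\gamma$. Put $r$ in $Y_\gamma$ if its last event has trail $\nu\gamma$, and in $X_\gamma$ otherwise. This satisfies (T2) and gives the prescribed sets $X$ and $Z$ at $\nu\gamma$.

(T3) Let $r\in X$, and let $f$ be its first event of depth greater than $|\nu|$. The trail of $f$ extends $\nu$, so the preceding $r$-event lies in $t_\nu$. By Lemma~\ref{lem:lag}(2), that event has depth at least $|\nu|+1-K$. So it occurs in $W$.

(T4) If $a$ is a candidate with $\loc(a)\subseteq Z$, then $ta$ is a play whose new event has the same past as that of $t_\nu a$. By maximality and $(\dagger)$, $a$ is not permitted.

The trace of this frame is $t$, since it has the same FNF. \qed
\end{proof}

\subsection{Checking the specification}

A \emph{completion} of a frame assigns a pair $(\mu,\eta)$ to each visited node so that (T5) holds, and $\mu=1$ occurs infinitely often on each infinite path.

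\begin{lemma}\label{lem:types}
Every frame has a completion. In every completion, the pair at the root is a type of the trace of the frame.
\end{lemma}

\begin{proof}
As $D$ has finitely many maximal paths, there is a level $n_0$ from which every visited node has exactly one visited child.

Consider one of the infinite paths starting at level $n_0$. By Ramsey's theorem, it has infinitely many cut nodes such that the words between consecutive cut nodes all have the same image $\eta\neq1$. Give each node of the path the pair $(\mu,\eta)$, where $\mu$ is the image of the word of steps after this node, up to the first cut node at or after it. Then $\mu=1$ exactly at the cut nodes, and (T5) holds. Label the finitely many remaining nodes from the leaves towards the root by the products in (T5). Leaves get $(1,1)$, and the other remaining nodes get $\mu\neq1$. This is a completion.

Now take any completion. Let $t^\nu$ be the trace formed by the steps at the strict descendants of $\nu$. We show that the pair at $\nu$ is a type of $t^\nu$.

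For $\nu$ at level $n_0$, the component $\eta$ is constant along the path from $\nu$. Cut this path at the nodes with $\mu=1$. By (T5), the first block, which may be empty, has the image $\mu$ held at $\nu$. All later blocks have image $\eta$.

For the remaining nodes we argue by induction from the leaves. Let $x_\gamma y_{\gamma,1}y_{\gamma,2}\cdots$ witness the type of $t^{\nu\gamma}$. Different children involve disjoint sets of processes. Hence
\[\Bigl(\prod_\gamma S_\gamma x_\gamma\Bigr)\Bigl(\prod_\gamma y_{\gamma,1}\Bigr)\Bigl(\prod_\gamma y_{\gamma,2}\Bigr)\cdots\]
is a linearisation of $t^\nu$. By (T5), its first factor has image $\mu^+$ and the others have image $\eta$. If $\mu\neq1$ we are done. If $\mu=1$, all factors have image $\eta$, and we put an empty factor in front. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:tree}]
An accepting run is a frame together with a completion whose root pair is forbidding. The specification is trace-closed, so a type of a play is forbidding if and only if the play is forbidden. Now apply Lemmas~\ref{lem:frames} and~\ref{lem:types}. \qed
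\end{proof}

\subsection{Finding a rejected tree}

The next lemma is standard. We recall the argument to make the bounds explicit. It uses three known facts. Parity games, even on infinite graphs, are positionally determined~\cite{Tho97}. A finite parity game with $v$ vertices and $c$ priorities can be solved in time $v^{O(c)}$. A nondeterministic B\"uchi word automaton with $m$ states has an equivalent deterministic parity automaton with $2^{O(m\log m)}$ states and $O(m)$ priorities~\cite{Pit07}.

\begin{lemma}\label{lem:reject}
Given a nondeterministic B\"uchi automaton with $m$ states on $\Lambda$-labelled $\Gamma$-ary trees, one can decide in time $(|\Lambda|2^{|\Gamma|})^{m^{O(1)}}$ whether it rejects some tree. If so, one can compute in the same time a Moore machine with $2^{O(m\log m)}$ states that generates a rejected tree.
\end{lemma}

\begin{proof}
Send an accepting sink state to all unvisited children. By positional determinacy of the acceptance game, a tree is rejected if and only if each node can be annotated with a set of triples $(q,\gamma,q')$ such that:
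\begin{enumerate}
\item for each state $q$ and each transition from $q$ on the label of the node, the annotation contains some $(q,\gamma,q')$ such that the transition sends $q'$ to child $\gamma$;
\item no path that starts at the root in an initial state, and follows the triples, meets infinitely many accepting states.
\end{enumerate}
Along a branch, a violation of condition 2 is recognised by a B\"uchi word automaton with $O(m)$ states that reads annotations and directions. Determinise and complement it.

Play a game on the resulting automaton. In each round, one player picks a label and an annotation satisfying condition 1, and the opponent picks a direction. The first player wins if and only if some tree is rejected. The game has $|\Lambda|\,2^{O(m^2|\Gamma|)}$ vertices and $O(m)$ priorities. A positional winning strategy is the required Moore machine. \qed
\end{proof}

For $\Nt$ we have $|\Gamma|\le2^{|\Sigma|}+1$ and
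\[m\le\textstyle\prod_p|Q_p|\cdot|\Gamma|^K\cdot4^{|P|}\cdot|H|^2=2^{O(B)},\qquad|\Lambda|=2^{|\Gamma|^{K+1}}=2^{2^{O(B)}}.\]
Its transitions can be listed in time $2^{2^{O(B)}}$. With Proposition~\ref{prop:tree}, this proves the first statement of Theorem~\ref{thm:upper}. It also provides the machine $\M$, with $2^{2^{O(B)}}$ states.

\begin{remark}
Without (T4), the proof of Lemma~\ref{lem:frames} shows that frames describe all $\sigma$-plays. For the non-blocking variant, take the union of two copies of $\Nt$. The first keeps (T4) and starts with any pair with $\eta=1$; it finds finite maximal plays. The second drops (T4) and starts with a forbidding pair with $\eta\neq1$; it finds forbidden infinite plays. The bounds are unchanged.
\end{remark}

\subsection{The controller}

We show that the data of Step~3 can be maintained by an AA $\C$. Initially every process holds the data of $\start$. Suppose that the data are correct after a $\sigma$-play $t$, and that $ta$ is a play with new event $e$. For $r\in\loc(a)$, let $g_r$ be the last $r$-event of $t$.

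By Lemma~\ref{lem:lag}(2), all depths $d(g_r)$ lie in $\{d(e)-K,\ldots,d(e)-1\}$. Any two differ by less than $K$, so their residues modulo $2K$ determine their differences. The participants can therefore select a deepest event $g$ among the $g_r$. It has depth $d(e)-1$, so its trail is the node of $e$, by Corollary~\ref{cor:trail}. The stored state of $\M$ gives the table of this node.

The strict past of $e$ is the union of the ideals $\past{g_r}$. The window of $g_r$ contains all steps of $\past{g_r}$ at depths from $d(e)-K$ to $d(g_r)$, and the later steps are empty. So the aligned stepwise union of the windows, restricted to the depths $d(e)-K,\ldots,d(e)-1$ and followed by $\{a\}$, is the address of $e$.

The transition of $\C$ is defined if $\delta_a$ is, and $a$ is uncontrollable or this address is in the table. Each participant then updates its plant state, and stores three items:
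\begin{itemize}
\item the state of $\M$ obtained from that of $g$ by reading the first step of the address;
\item the counter of $g$ plus one, modulo $2K$;
\item the last $K$ steps of the address.
\end{itemize}
These are the data of $e$. By induction, the plays of $\C$ are the $\sigma$-plays. Process $p$ has at most $|Q_p|\cdot|\M|\cdot2K\cdot|\Gamma|^K=2^{2^{O(B)}}$ states, where $|\M|$ is the number of states of $\M$. This completes the proof of Theorem~\ref{thm:upper}.

\section{Proofs for Section~\ref{sec:lower}}

\begin{proof}[of Lemma~\ref{lem:fair}]
A main process stores a constant number of letters, indices and claims. A leader also stores its counter, or the number of the helper it is visiting. So there are polynomially many local states. Every action involves at most seven processes, so there are polynomially many transitions.

Let $m_j$ be the meeting of the hub at stage $j$. The \emph{events of stage $j$} are the choices of $\alpha_j$ and $\beta_j$, the meeting $m_j$, and, if the stage is skipped, the skip and the ensuing meetings with probes and helpers. Let $c$ bound their number. Then $c=O(1)$ in the unary version, and $c=O(\lambda)$ otherwise.

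Consider a play without $\rest$. Let $j^*$ be its least queried stage, or $\infty$ if there is none. The hub cannot perform $m_{j^*+2}$. So only $O(c\ell)$ events do not belong to stages before $j^*$. For $j<j^*$, all events of stage $j$ lie above $m_{j-1}$ and below $m_{j+2}$, whenever these exist.

Take a factor of a linearisation with more than $7c$ events of stages before $j^*$. It contains events of two such stages $j$ and $j'\geq j+7$. It then contains $m_{j+2}$ and $m_{j+6}$, and hence all events of the stages $j+3$ and $j+4$. These involve every process. So factors that miss a process have length $O(c\ell)$.

In a play with $\rest$, the first such event lies above all events of the preceding phase. It is followed by rounds of length $O(c)$, each involving every process. The bound $O(c\ell)$ therefore holds for all plays. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:views}]
The past of $m_j$ contains the first $j$ moves. Of the decisions between skip and query, it contains exactly those of the stages up to $j-2$. These are all skips, since a queried leader never meets the hub again. This past contains no other choice, so the moves determine it. A query at stage $j$ prevents $m_{j+2}$, so two queries must be at consecutive stages.

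In the same way, the past of the meeting for $y_n$ contains the past of $m_j$, the query, and the letters $y_0,\ldots,y_n$. Of the decisions between stay and leave, it contains exactly those that follow $y_0,\ldots,y_{n-2}$. These are all stays, since a probe that has left never meets its leader again. The helpers add no choices. Leaving with $y_n$ prevents the meeting for $y_{n+2}$, which gives the last statement. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:red}]
\emph{Suppose that the system wins the game.} Define $\sigma$ as follows. It allows all meetings and $\rest$. At the hub, it chooses $\alpha_j$ by a winning strategy of the game. At a leader, it gives the true answer. At $\probe_{0,b}$, the past contains a prefix of each of the two records. If they have the same length, $\sigma$ claims the state reached by $\R$ on them. Otherwise it claims $\bot$. By Lemma~\ref{lem:views}, each decision uses only its own past.

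The test (First) succeeds by definition. In (Last), the two records are true and belong to consecutive stages of a game played by the winning strategy. So they are consistent, and the claim is accepting. In (Next), the two probes of each leader hold consecutive letters, so the indices correctly tell which is earlier. If the earlier claim is a state, both earlier letters have the same position $n$. Both later letters then have position $n+1$, and the test succeeds.

Thus no $\sigma$-play contains $\fail$. The plant has no deadlock and $\sigma$ allows an option at each choice, so no finite $\sigma$-play is maximal. Hence $\sigma$ wins, in both variants.

\smallskip
\emph{Conversely, let $\sigma$ be winning}, in either variant. No $\sigma$-play contains $\fail$, because such a play would extend to a forbidden one.

Moreover, $\sigma$ allows some option at each choice of the controller, and allows each meeting for which both partners are ready. Otherwise the process concerned would never move again, since $\rest$ stays disabled while another action of the plant is enabled. By fairness, all extensions of the play would then have bounded length, and one of them would be a finite maximal $\sigma$-play.

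Fix an order on the actions, and resolve each choice of the controller by the least option that $\sigma$ allows. Any decisions of the environment then yield a $\sigma$-play. By Lemma~\ref{lem:views}(1), the resulting $\alpha_{j+1}$ is a function of the first $j$ moves. This is a strategy for the cellular game.

Let $\rho$ be a history of $j$ rounds that follows this strategy. Let $T_\rho(x)$ be the answer given when the leader of stage $j$ is queried on cell $x$ after $\rho$. By Lemma~\ref{lem:views}(2), the past of this choice is determined by $\rho$ and $x$. So the answer is the same in all the resolved plays in which it is given.

Let $\rho'$ extend $\rho$ by one round of the strategy, and let $x,x'$ be any cells. We show that the records for $(\rho,x)$ and $(\rho',x')$ are consistent. Consider the plays in which the moves are those of $\rho'$, the stages before $j$ are skipped, and stages $j$ and $j+1$ are queried on $x$ and $x'$.

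For $0\le n\le\ell+1$, let $q_n$ be the claim made when, on both sides, the probes stay after the letters before position $n$ and leave with the letter at position $n$. By Lemma~\ref{lem:views}(2), the past of this claim is determined by the moves and the two record prefixes up to position $n$.

For $n\le\ell$, take the play in which, on both sides, the probes stay before position $n$ and leave at both positions $n$ and $n+1$. Such a play exists, because the letter at position $n+1$ goes to the other probe. Its two claims have the same pasts as $q_n$ and $q_{n+1}$, so they equal $q_n$ and $q_{n+1}$. By (Next), if $q_n$ is a state, then $q_{n+1}$ is its successor in $\R$ on the letters at position $n+1$.

By (First), $q_0$ is the state of $\R$ after the headers. By induction, $q_{\ell+1}$ is its state after the two complete records. By (Last), this state is accepting. So the records are consistent.

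By (R2), all answers for the empty history are true. If all answers $T_\rho(x)$ are true, then (R3), applied with $x=x'-1$, $x'$ and $x'+1$, shows that $T_{\rho'}(x')$ is true. So all answers are true, and by (R1) no cell ever holds a symbol of $R$. The system wins the game. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:size}]
Take the cellular game in which each cell holds a bit and one cell carries a head. In each round the head writes $\beta$ and moves right. Let $R=\emptyset$. The system wins, so the associated plant has a winning strategy.

Let an AA $\C$ implement a winning strategy, and resolve the controller's choices as in the previous proof. Each of the $2^{2^\ell}$ sequences $\beta_1\cdots\beta_{2^\ell}$ gives a history $\rho$ with a different tape. Let $t_\rho$ be the past of the meeting $m_{2^\ell}$ for this history.

Suppose that $t_\rho$ and $t_{\rho'}$ lead $\C$ to the same global state. Then they have the same continuations under the strategy. In particular, the same answers are allowed after a query on any cell, so $T_\rho=T_{\rho'}$. We have shown that these answers are true. So the two tapes coincide, and $\rho=\rho'$.

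Therefore $\C$ has at least $2^{2^\ell}$ global states, and some process has at least $2^{2^\ell/|P|}$ local states. The unary version has $|P|=7$. The version with helpers has $|P|=2\lambda+7$ and $\ell=2^\lambda$. \qed
\end{proof}

\end{document}
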